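\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{Boolean threshold functions and spans of random sign vectors: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many Boolean threshold functions of $n$ variables are there, and how much
theory is needed to count them? Xie recently proved that their number is
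$T_n=2\binom{2^n-1}{n}(1+O(n^{-99}))$, using the estimates of
Kahn--Koml\'os--Szemer\'edi, universality theorems for random cokernels, and an
inverse Littlewood--Offord theorem. We give a short, self-contained proof that
uses none of these results and yields the stronger estimate
\[
T_n=2\binom{2^n-1}{n}\Bigl(1+O\bigl(e^{-c\sqrt n/\log(n+1)}\bigr)\Bigr).
\]
With the same error term, we show that the span of $n-1$ random vectors in
$\{-1,1\}^n$ contains no sign vectors besides these vectors and their negatives.
The proof rests on one counting estimate and on a deterministic observation: a
null vector modulo a large prime of a nonsingular $0/1$ matrix always has small
concentration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boolean threshold functions}
Let $T_n$ denote the number of \emph{Boolean threshold functions} of $n$
variables, that is, of maps $f:\{-1,1\}^n\to\{-1,1\}$ of the form
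\[
f(x)=\sgn(a_0+a_1x_1+\cdots+a_nx_n),\qquad a_0,\ldots,a_n\in\R.
\]
After perturbing $a_0$, we may assume that the affine form has no zero on the cube.

The bound $T_n\le2\sum_{j\le n}\binom{2^n-1}{j}$ dates from the 1960s;
see~\cite{Cover}. Zuev~\cite{Zuev} deduced from a theorem of
Odlyzko~\cite{Odlyzko} that $\log_2T_n\sim n^2$, and Kahn, Koml\'os, and
Szemer\'edi~\cite{KKS} determined $T_n$ up to a factor $e^{O(n)}$.
Irmatov~\cite{Irmatov} announced that the upper bound is asymptotically sharp;
the status of his argument is discussed in~\cite{Xie}.
Xie~\cite[Theorem~1]{Xie} proved this with relative error $O(n^{-99})$, and
noted that any fixed exponent can replace $99$. We give an elementary proof of
Xie's theorem, with a smaller error. Throughout the paper,
\[
\eps_n=\exp\bigl(-c\sqrt n/\log(n+1)\bigr),\qquad c=10^{-5}.
\]
Logarithms without a subscript are natural, and all implicit constants are absolute.

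\begin{theorem}[Number of threshold functions]\label{thm:count}
For all $n\ge1$,
\[
T_n=2\binom{2^n-1}{n}\bigl(1+O(\eps_n)\bigr).
\]
In particular, the relative error is $O(n^{-99})$.
\end{theorem}

Only the lower bound is at issue. As in~\cite{Zuev,KKS,Xie}, it comes from a
statement about random spans, Theorem~\ref{thm:span} below. The standard
deduction is given in Section~\ref{sec:count}.

\subsection{Neuron capacity}
In the terminology of Baldi and Vershynin~\cite{BVcapacity}, $\log_2T_n$ is the
capacity of a threshold neuron with $n$ binary inputs. Theorem~\ref{thm:count}
sharpens the error term in~\cite[Corollary~2]{Xie}.

\begin{corollary}[Neuron capacity]\label{cor:capacity}
For all $n\ge1$, we have $\log_2T_n=n^2-\log_2(n!)+1+O(\eps_n)$.
\end{corollary}

\subsection{Spans of random sign vectors}
How many random vertices of $\{-1,1\}^n$ can be drawn before their span picks up
a vertex other than these and their negatives? Odlyzko~\cite{Odlyzko} showed
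that $n-10n/\log n$ can be drawn with high probability, and Kahn, Koml\'os, and
Szemer\'edi~\cite{KKS} reached $n-C$ for a constant $C$. The optimal value
$n-1$, predicted by the Kalai--Linial--Odlyzko conjecture, was reached by
Xie~\cite[Theorem~3]{Xie} with failure probability $O(n^{-99})$.

\begin{theorem}[Vertices in a random span]\label{thm:span}
Let $v_1,\ldots,v_r$ be independent and uniform in $\{-1,1\}^n$, where
$1\le r\le n-1$. With probability $1-O(\eps_n)$, they are linearly independent and
\[
\spn(v_1,\ldots,v_r)\cap\{-1,1\}^n=\{\pm v_1,\ldots,\pm v_r\}.
\]
\end{theorem}

We keep the first step of Xie's proof. After a change of coordinates, the
vectors become the columns of a random $0/1$ matrix $B$ with one more row than
columns. An extra vertex in their span gives a primitive integer relation. Either
all its coefficients are small or, by Xie's weighted symmetry
argument~\cite[Proposition~1]{Xie}, we may suppose that the coefficient $q$ of
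the extra vertex is large. Xie treats small coefficients
with~\cite[Corollary~2]{KKS}. For large coefficients, he bounds the order of an
integral cokernel in three ranges of primes. This uses high moments together
with Maples's comparison theorem~\cite{Maples}, the rank estimate of Nguyen and
Wood~\cite{NW}, and an inverse Littlewood--Offord theorem followed by a transfer
to an auxiliary prime and a count of generalized arithmetic progressions. The
two shortcuts mentioned in~\cite{Xie} give only the errors $n^{-1+\eps}$ and $o(1)$.

Two changes remove the need for these tools. First, we do not estimate the order
of the cokernel. We use only that $B$ has a null vector of order $q$ modulo $q$.
This property passes to divisors, so for a threshold $Q=e^{\Theta(\sqrt n)}$ it
is enough to exclude the moduli in $(Q,Q^2]$ and the primes above $Q$. Small
primes and their powers need no separate treatment. The moduli in $(Q,Q^2]$ are
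excluded by a union bound based on Proposition~\ref{prop:counting}, which also
excludes the relations with small coefficients. Second, large primes require no
enumeration of structured vectors. By Lemma~\ref{lem:prime}, \emph{every} nonzero
null vector modulo a large prime of \emph{every} nonsingular $0/1$ matrix has
small concentration.

Several ingredients have antecedents. Proposition~\ref{prop:counting} is modeled
on the estimates for prime moduli of Campos, Mattos, Morris, and
Morrison~\cite{CMMM} and, most closely, on the greedy argument of Campos,
Jenssen, Michelen, and Sahasrabudhe~\cite{CJMS}. The use of sumset growth in this
subject goes back to Hal\'asz~\cite{Halasz}. Our version allows composite moduli,
applies down to concentration $(1+o(1))/q$, and needs no Fourier analysis.
Counting null vectors of a given order is the cyclic case of the moment method of
Wood~\cite{Wood}. Restricting attention to the primes that divide a nonzero
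determinant is an idea from~\cite{NP,NW}. Lemma~\ref{lem:prime} combines maximal
dissociated sets, as used by Tao and Vu~\cite{TV}, with a comparison of ranks
through small minors, as in~\cite{NW} and~\cite[Lemma~11]{Xie}. Our observation
is that for a nonsingular square matrix this comparison finishes the argument at once.

\begin{remark}
The conjectured failure probability in Theorem~\ref{thm:span} is
$(4+o(1))\binom r3(3/4)^n$, and we do not obtain it. Nor do we revisit the
separate theorem on linear dependence in~\cite{Xie}. Hu, Song, and Wu~\cite{HSW}
have since determined the singularity probability of a random sign matrix up to
$O(n^{1+\eps}2^{-n})$. That error is too large for a union bound over the $2^n$
possible extra vertices, and we do not use their result.
\end{remark}

\section{Proofs}

We assume throughout that $n$ is sufficiently large, since the remaining values
are absorbed by the implicit constants. Note that $\eps_{n+1}/\eps_n\to1$.

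\subsection{Proof of Theorem~\ref{thm:count}}\label{sec:count}
A \emph{node} of an arrangement of affine hyperplanes is a point that is the
intersection of some of the hyperplanes. The following bounds are classical; see,
for example, \cite[Lemma~2.2]{BVthreshold}.

\begin{lemma}[Regions and nodes]\label{lem:regions}
An arrangement of $m$ affine hyperplanes in $\R^n$ has at most
$\sum_{j\le n}\binom mj$ regions, and it has at least as many regions as nodes.
\end{lemma}

\begin{proof}
A new hyperplane adds one region for each region of the arrangement induced on
it, so the upper bound follows by induction. For the lower bound, fix a generic
linear functional. At each node, choose $n$ hyperplanes that meet only there. On
one of the $2^n$ closed cones they define, the node is the unique minimizer of
the functional. It is then the unique minimizer on the closure of some region
inside that cone. Different nodes give different regions.
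\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Call a set of $n$ vertices of the cube \emph{good} if it is affinely independent
and its affine hull contains no other vertex. Let $y_1,\ldots,y_n$ be independent
and uniform in $\{-1,1\}^n$. Up to random signs, which do not affect the span,
the vectors $(1,y_i)$ are uniform in $\{-1,1\}^{n+1}$. By Theorem~\ref{thm:span},
the $y_i$ form a good set with probability $1-O(\eps_n)$. They include a
prescribed vertex with probability at most $n2^{-n}$.

Now identify the cube affinely with $\{0,1\}^n$. We have shown that the number of
good sets not containing $0$ is at least
\begin{equation}\label{eq:good}
(1-O(\eps_n))\frac{2^{n^2}}{n!}\ge(1-O(\eps_n))\binom{2^n-1}{n}.
\end{equation}
Exactly half of the threshold functions have $f(0)=-1$, and these are the
functions $\sgn(u\cdot x-1)$. Hence $T_n/2$ is the number of regions of the arrangement
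\[
H_x=\{u\in\R^n:u\cdot x=1\},\qquad x\in\{0,1\}^n\setminus\{0\}.
\]
If $S$ is good and $0\notin S$, its affine hull is a hyperplane that misses the
origin, so it equals $\{x:u\cdot x=1\}$ for a unique $u$. Then
$\bigcap_{x\in S}H_x=\{u\}$, and the node $u$ determines $S$.
Lemma~\ref{lem:regions} and~\eqref{eq:good} give
\[
(1-O(\eps_n))\binom{2^n-1}{n}\le\frac{T_n}2\le\sum_{j\le n}\binom{2^n-1}{j}
=(1+O(n2^{-n}))\binom{2^n-1}{n}.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary~\ref{cor:capacity}}
\begin{proof}
Substitute $\binom{2^n-1}{n}=(1+O(n^22^{-n}))\,2^{n^2}/n!$ into
Theorem~\ref{thm:count} and take logarithms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:span}}
Put $N=n-1$, and let $B$ be an $n\times N$ matrix with independent uniform $0/1$
entries and columns $x_1,\ldots,x_N$. An \emph{extra vertex} is an element of
\[
\bigl(\spn(x_1,\ldots,x_N)\cap\{0,1\}^n\bigr)\setminus\{0,x_1,\ldots,x_N\}.
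\]
We shall prove that
\begin{equation}\label{eq:goal}
\PP\{\rank B=N\text{ and there is no extra vertex}\}=1-O(\eps_n),
\end{equation}
and return to sign vectors in Section~\ref{sec:completion}. Fix the parameters
\[
\lambda=1+10^{-4},\qquad t=\lfloor\sqrt n\rfloor,\qquad Q=\lambda^{t/3},
\]
and use Bertrand's postulate to fix a prime $\ell\in[Q^2/2,Q^2]$. For large $n$
we have $Q\ge3n$, and so
\begin{equation}\label{eq:few}
(3nQ^2)^t\le Q^{3t}\le\lambda^n.
\end{equation}

\subsubsection{Concentration modulo $q$}
Write $\Z_q=\Z/q\Z$, and let $\xi$ be uniform in $\{0,1\}^N$. The
\emph{concentration} of $\theta\in\Z_q^N$ is
\[
\rho(\theta)=\max_{z\in\Z_q}\PP\{\xi\cdot\theta=z\}.
\]
Conditioning on all but one coordinate of $\xi$ shows that $\rho(\theta)\le1/2$
for $\theta\ne0$. A vector is \emph{sparse} if it has at most $t$ nonzero
coordinates. We call $\theta\in\Z_q^N$ \emph{spread} if any $N-t$ of its
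coordinates generate $\Z_q$, and \emph{exceptional} if it is spread and
\[
\rho(\theta)>\frac1q+Q^{-3}.
\]

\begin{proposition}[Exceptional vectors]\label{prop:counting}
For every integer $2\le q\le Q^2$,
\[
\sum_{\theta\in\Z_q^N\ \mathrm{exceptional}}\rho(\theta)^N\le4^{-n}.
\]
\end{proposition}

For real functions on $\Z_q$, let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be
the Euclidean inner product and norm with respect to counting measure, and put
$\tau_zg(y)=g(y-z)$.

\begin{lemma}[Almost periods]\label{lem:periods}
Let $\mu$ be a probability distribution on $\Z_q$ with $g=\mu-1/q\ne0$. If the set
\[
P(\mu)=\{z\in\Z_q:\|\tau_zg-g\|\le\|g\|/30\}
\]
generates $\Z_q$, then $|P(\mu)|\,\|\mu\|^2\le1/5$.
\end{lemma}

\begin{proof}
Write $P=P(\mu)$, and let
\[
S=\{z:\|\tau_zg-g\|\le\|g\|\}=\{z:\langle\tau_zg,g\rangle\ge\|g\|^2/2\}.
\]
Since $\sum_z\langle\tau_zg,g\rangle=(\sum_yg(y))^2=0$, we have $S\ne\Z_q$. The
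numbers $\langle\tau_z\mu,\mu\rangle=\langle\tau_zg,g\rangle+1/q$ are
nonnegative, sum to one, and are at least $\|\mu\|^2/2$ for $z\in S$. Hence
$|S|\le2/\|\mu\|^2$.

The set $P$ is symmetric, and its Cayley graph on $\Z_q$ is connected. By the
triangle inequality, $S$ contains every element at graph distance at most $30$
from $0$. As $S\ne\Z_q$, some element lies farther away. A shortest path to it
contains elements $z_0,\ldots,z_9$ at distances $0,3,\ldots,27$ from $0$. The ten
sets $z_i+P$ are disjoint and lie in $S$, so $10|P|\le2/\|\mu\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counting}]
\emph{Step 1. A few coordinates control the others.}
Let $\theta$ be exceptional. For $I\subset[N]$, let $\mu_I$ be the law of
$\sum_{i\in I}\xi_i\theta_i$, and put $g_I=\mu_I-1/q$. If $I$ and $J$ are
disjoint, then $\mu_{I\cup J}=\mu_I*\mu_J=1/q+g_I*g_J$. Conditioning on the
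coordinates of $\xi$ outside $I\cup J$ and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
\rho(\theta)\le\frac1q+\|g_I\|\,\|g_J\|.
\end{equation}
Choose disjoint, possibly empty, sets $I,J$ that minimize
\[
\lambda^{|I|+|J|}\,\|g_I\|\,\|g_J\|,
\]
labeled so that $\|g_I\|\ge\|g_J\|$. The choice $I=J=\emptyset$ shows that the
minimum is at most one, while~\eqref{eq:cs} gives
$\|g_I\|\,\|g_J\|>Q^{-3}=\lambda^{-t}$. Thus $g_I$ and $g_J$ are nonzero, and
\begin{equation}\label{eq:IJ}
|I|+|J|\le t,\qquad\rho(\theta)\le\frac1q+\|g_I\|^2=\|\mu_I\|^2.
\end{equation}
For $j\notin I\cup J$, minimality implies that
$g_{I\cup\{j\}}=(g_I+\tau_{\theta_j}g_I)/2$ has norm at least $\|g_I\|/\lambda$.
By the parallelogram law,
\[
\|\tau_{\theta_j}g_I-g_I\|^2\le4(1-\lambda^{-2})\|g_I\|^2
\le8\cdot10^{-4}\|g_I\|^2\le\|g_I\|^2/900.
\]
So $\theta_j\in P(\mu_I)$ for all $j\notin I\cup J$. Since $\theta$ is spread,
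$P(\mu_I)$ generates $\Z_q$, and Lemma~\ref{lem:periods} gives
$|P(\mu_I)|\,\|\mu_I\|^2\le1/5$.

\smallskip
\emph{Step 2. Summation.}
Fix one such pair $(I,J)$ for each exceptional $\theta$, and group the
exceptional vectors according to the data $(I,J,(\theta_i)_{i\in I\cup J})$.
By~\eqref{eq:IJ} and~\eqref{eq:few}, there are at most $(2Nq+1)^t\le\lambda^n$
groups. The data determine $\mu_I$, so a group with $|I|+|J|=s$ has at most
$|P(\mu_I)|^{N-s}$ members. Each member satisfies
$\rho(\theta)^N\le\rho(\theta)^{N-s}\le\|\mu_I\|^{2(N-s)}$. The group therefore
contributes at most $5^{-(N-s)}$, and the whole sum is at most
$\lambda^n5^{-(N-t)}\le4^{-n}$.
\end{proof}

\subsubsection{Relations with small coefficients}

\begin{proposition}[Small coefficients]\label{prop:small}
With probability $1-O((4/5)^n)$, no extra vertex $x$ satisfies a relation
\[
Ba+bx=0,\qquad a\in\Z^N,\quad b\in\Z,\quad\|a\|_\infty\le Q,\quad0<|b|\le Q.
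\]
\end{proposition}

\begin{proof}
An extra vertex is not a multiple of a single column, so we need only consider
$a$ with at least two nonzero coordinates. The rows of $B$ are independent.
Hence, for fixed $(a,b)$, the probability that $Ba+bx=0$ for some
$x\in\{0,1\}^n$ is $\pi(a,b)^n$, where
\[
\pi(a,b)=\PP\bigl\{\xi\cdot a\in\{0,-b\}\bigr\}.
\]
If $a_i,a_j\ne0$ with $i\ne j$, then $0,a_i,a_j,a_i+a_j$ include at least three
distinct integers. Conditioning on the other coordinates of $\xi$ gives
$\pi(a,b)\le3/4$. By~\eqref{eq:few}, there are at most $2Q(3NQ)^t\le\lambda^n$
pairs with $a$ sparse, and they contribute at most $(3\lambda/4)^n$.

Since $\ell>2Q$, reduction modulo $\ell$ is injective on the integers in
$[-Q,Q]$. As $\ell$ is prime, the vectors $a$ that are not sparse thus have
distinct spread reductions $\bar a\in\Z_\ell^N$. Moreover,
$\pi(a,b)\le2\rho(\bar a)$, and $\rho(\bar a)\le3Q^{-2}$ unless $\bar a$ is
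exceptional. By Proposition~\ref{prop:counting}, these pairs contribute at most
\[
2Q\cdot2^n\bigl(4^{-n}+(3Q)^n(3Q^{-2})^n\bigr)=O(Q2^{-n}).
\]
Both contributions are $O((4/5)^n)$.
\end{proof}

\subsubsection{Large moduli}
A vector in $\Z_q^N$ has additive order $q$ exactly when its coordinates generate
$\Z_q$. Call an integer $q\ge2$ \emph{bad} if $B\theta=0$ for some
$\theta\in\Z_q^N$ of order $q$.

\begin{proposition}[Bad moduli]\label{prop:large}
The probability that some integer $q>Q$ is bad is
$O\bigl(n^2Q^{-1/(3\log n)}\bigr)$.
\end{proposition}

Let $\varphi$ denote Euler's totient function.

\begin{lemma}[A fixed modulus]\label{lem:modulus}
Let $2\le q\le Q^2$ and $m\in\{N,N+1\}$, and let $Y$ be an $m\times N$ matrix
with independent uniform $0/1$ entries. Then
\[
\PP\{Y\theta=0\text{ for some }\theta\in\Z_q^N\text{ of order }q\}
\le\frac{2q^{N-m}}{\varphi(q)}+(2/3)^n.
\]
\end{lemma}

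\begin{proof}
A fixed $\theta$ is a null vector with probability at most $\rho(\theta)^m$.
Suppose that a null vector $\theta$ of order $q$ is not spread. Then some $N-t$
of its coordinates generate a subgroup of order $k<q$, and $k\theta$ is a nonzero
sparse null vector. There are at most $(Nq)^t\le\lambda^n$ sparse vectors, so
this has probability at most $\lambda^n2^{-N}$. By
Proposition~\ref{prop:counting}, an exceptional null vector exists with
probability at most $4^{-n}$. These two bounds add up to at most $(2/3)^n$.

A spread vector that is not exceptional has $\rho(\theta)\le(1+1/Q)/q$. Since
$Q\ge3n$, the expected number of such null vectors is at most
$q^{N-m}(1+1/Q)^m\le2q^{N-m}$. If there is one, then there are at least
$\varphi(q)$, namely its multiples by the units of $\Z_q$. Markov's inequality
completes the proof.
\end{proof}

A singular integer matrix is singular modulo $\ell$. Taking $m=N$ and $q=\ell$
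therefore shows that a uniform $N\times N$ matrix $A$ with $0/1$ entries satisfies
\begin{equation}\label{eq:singular}
\PP\{\det A=0\}\le\frac2{\ell-1}+(2/3)^n\le\frac1Q.
\end{equation}
The next lemma concerns a fixed matrix, and it places no upper bound on the prime.

\begin{lemma}[Null vectors modulo a prime]\label{lem:prime}
Let $A$ be an $N\times N$ matrix with $0/1$ entries that is nonsingular over
$\Q$, and let $p$ be a prime. Every nonzero $\theta\in\Z_p^N$ with $A\theta=0$ satisfies
\[
\rho(\theta)\le p^{-1/(3\log n)}.
\]
\end{lemma}

\begin{proof}
Choose a maximal set $J\subset[N]$ such that the sums $\sum_{j\in K}\theta_j$,
$K\subset J$, are all distinct. Put $d=|J|$ and $\theta_J=(\theta_j)_{j\in J}$.
Since $\theta\ne0$, we have $d\ge1$ and $\theta_J\ne0$. Conditioning on the
coordinates of $\xi$ outside $J$ gives $\rho(\theta)\le2^{-d}$.

For $i\notin J$, two different subsets of $J\cup\{i\}$ have the same sum, and
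exactly one of them contains $i$. So $\theta_i$ is a combination of the
$\theta_j$, $j\in J$, with coefficients in $\{-1,0,1\}$. In other words,
$\theta=W\theta_J$ for an integer matrix $W\in\{-1,0,1\}^{N\times d}$ whose rows
indexed by $J$ form the identity.

Since $A$ is nonsingular, $AW$ has rank $d$ over $\Q$, and so it has a nonzero
$d\times d$ minor $D$. Modulo $p$, the matrix $AW$ annihilates $\theta_J\ne0$, so
$p\mid D$. The entries of $AW$ are at most $N$ in absolute value, whence
\[
p\le|D|\le d!\,N^d\le n^{2d}.
\]
Thus $d\ge\log p/(2\log n)$, and the lemma follows because $\log2>2/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
If $q$ is bad, then so is every divisor $q'\ge2$ of $q$, as we see by reducing
the null vector modulo $q'$. An integer greater than $Q$ has either a prime
factor greater than $Q$ or a divisor in $(Q,Q^2]$. Indeed, if all its prime
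factors are at most $Q$, multiply them one at a time until the product exceeds
$Q$. It therefore suffices to treat these two kinds of moduli.

By Lemma~\ref{lem:modulus} with $m=N+1$ and the elementary bound
$\varphi(q)\ge\sqrt{q/2}$, the probability that some $q\in(Q,Q^2]$ is bad is at most
\[
\sum_{q>Q}\frac2{q\varphi(q)}+Q^2(2/3)^n=O(Q^{-1/2}).
\]

For the primes, let $y_i$ be the $i$th row of $B$, and let $A_i$ be the square
matrix formed by the other rows. A bad prime $p$ divides $\det A_i$ for every
$i$. Also, the $N+1$ rows are linearly dependent in $\Z_p^N$, so for some $i$ the
row $y_i$ lies in the row space of $A_i$ modulo $p$.

Fix $i$ and condition on $A_i$, assuming that $\det A_i\ne0$. Since
$|\det A_i|\le N!$, the determinant has at most $N$ distinct prime factors. For
each such factor $p>Q$, choose a nonzero null vector $\theta$ of $A_i$ modulo
$p$, depending only on $A_i$ and $p$. If $y_i$ lies in the row space of $A_i$
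modulo $p$, then $y_i\cdot\theta=0$. As $y_i$ is independent of $A_i$,
Lemma~\ref{lem:prime} bounds the conditional probability of this by
$Q^{-1/(3\log n)}$. Summing over $p$ and $i$, and using~\eqref{eq:singular} for
the case $\det A_i=0$, we obtain
\[
\PP\{\text{some prime }p>Q\text{ is bad}\}\le\frac nQ+n^2Q^{-1/(3\log n)}.\qedhere
\]
\end{proof}

\subsubsection{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of~\eqref{eq:goal}]
By~\eqref{eq:singular}, $\rank B<N$ with probability at most $1/Q$. Let $F$ be
the event that $\rank B=N$ and there is an extra vertex. We bound $\PP(F)$ with
the weights introduced in~\cite{Xie}.

Let $\Omega$ be the set of $n\times n$ matrices with $0/1$ entries that have rank
$N$ and distinct nonzero columns. Each $M\in\Omega$ has a null vector
$a=a(M)\in\Z^n$ with $\gcd(a_1,\ldots,a_n)=1$, unique up to sign. Let
$h(M)\ge n+1$ be the number of points of $\{0,1\}^n$ in the column space of $M$,
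and define a measure on $\Omega$ by
\[
w(M)=\frac{2^{-nN}}{h(M)-n}.
\]
The matrices in $\Omega$ with $a_n\ne0$ are exactly the matrices $(B,x)$ for
which $B$ satisfies $F$ and $x$ is an extra vertex. For a fixed such $B$, they
share the same value of $h$, and there are $h-n$ of them. Their total weight is
thus $2^{-nN}$, the probability of that value of $B$. Consequently
$\PP(F)=w\{a_n\ne0\}$, and
\begin{equation}\label{eq:weight}
w(\mathcal M)\le\PP\{(B,x)\in\mathcal M\text{ for some }x\}
\qquad\text{for every }\mathcal M\subset\{M\in\Omega:a_n\ne0\}.
\end{equation}
Permuting columns preserves $\Omega$ and $w$, so $w\{|a_i|>Q\}$ does not depend
on $i$. Hence
\[
\PP(F)\le w\{a_n\ne0,\ \|a\|_\infty\le Q\}+n\,w\{|a_n|>Q\}.
\]
The first term is $O((4/5)^n)$ by~\eqref{eq:weight} and
Proposition~\ref{prop:small}. For the second, suppose that $M=(B,x)$ has
$q=|a_n|>Q$. Modulo $q$, the vector $(a_1,\ldots,a_N)$ is a null vector of $B$,
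and it has order $q$ because $\gcd(a_1,\ldots,a_N,q)=1$. So $q$ is bad.
Now~\eqref{eq:weight} and Proposition~\ref{prop:large} give
\[
\PP(F)=O\bigl((4/5)^n+n^3Q^{-1/(3\log n)}\bigr)=O(\eps_n),
\]
since $\log Q=(t/3)\log\lambda$ and $(\log\lambda)/9>c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
We prove the theorem in dimension $n+1$, beginning with $n$ independent uniform
vectors $v_1,\ldots,v_n\in\{-1,1\}^{n+1}$. Multiply each vector by its first
coordinate, and then reflect the other coordinate axes so that
$v_n=(1,\ldots,1)$. These operations do not affect the conclusion. Afterwards
\[
v_i=v_n-2(0,x_i),\qquad1\le i\le N,
\]
where $x_1,\ldots,x_N$ are independent and uniform in $\{0,1\}^n$. The vectors
$v_1,\ldots,v_n$ are linearly independent exactly when $x_1,\ldots,x_N$ are.
Every sign vector has the form $\pm(v_n-2(0,x))$ with $x\in\{0,1\}^n$, and it
lies in $\spn(v_1,\ldots,v_n)$ exactly when $x\in\spn(x_1,\ldots,x_N)$. The case
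of $n$ vectors thus follows from~\eqref{eq:goal}.

Finally, if the conclusion holds for $v_1,\ldots,v_n$, then it holds for
$v_1,\ldots,v_r$ with $r<n$, because linear independence keeps $\pm v_j$ out of
$\spn(v_1,\ldots,v_r)$ for $j>r$.
\end{proof}

\end{document}
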